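# Labelled points and the comparison of the Lubin–Tate and Drinfeld towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the isomorphism between the Lubin–Tate and Drinfeld towers, Fargues deduced a geometric Jacquet–Langlands correspondence and an isomorphism between the equivariant cohomology complexes of the towers. We give a short proof of these results. We identify étale sheaves on a rigid space with certain ordinary sheaves on a topological space defined by inequalities. The correspondence then comes from taking two quotients of one topological space. No étale morphism at infinite level is ever considered.

## Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ and $D$ the central division algebra of invariant $1/n$ over $F$. Put $G=\mathrm{GL}_n(F)$ and $H=D^\times$. We give new proofs of the main results of Fargues [F1]:

- Smooth $H$-equivariant sheaves on the Gross–Hopkins period space and smooth $G$-equivariant sheaves on Drinfeld's space form equivalent topoi. This holds for the rigid and for the Berkovich étale topology, with descent data to $F$ (Theorem 5.2).
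- Corresponding sheaves have the same compactly supported cohomology on the two towers, in the derived category of smooth representations of $G\times H\times W_F$ over any coefficient ring (Theorem 5.3).
- For a projective system of admissible formal schemes with affine transition maps, the limit of the étale topoi of the generic fibres depends only on the limit formal scheme (Theorem 2.4).

As in [F1], the isomorphism of the towers at infinite level is taken as known. It is recalled as Theorem 5.1. No result proved in [F1] is used.

### The geometric Jacquet–Langlands correspondence

Suppose that $G\times H$ acts on a topological space $T$, and that each factor acts freely and properly. Then $H$-sheaves on $T/G$ and $G$-sheaves on $T/H$ are the same thing, both being $G\times H$-sheaves on $T$. We arrange for this argument to apply literally to the towers.

The obstacle is that étale maps are not local homeomorphisms. For instance, the covering $t^2=f$ usually has no local section. But suppose that the field of values of a point comes with a dense family of named elements $a_j$, which we call labels. Some $a_j$ is close to one of the two square roots, and the inequality $|t-a_j|\le\varepsilon$ then selects a root at all nearby labelled points.

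We therefore attach to an adic space $Z$ the topological space $Z^\natural$ of its labelled geometric points. Étale maps become local homeomorphisms. Étale sheaves become the sheaves on $Z^\natural$ whose stalks do not change when labels are added. Smooth actions become continuous actions. Finally, the topology of $Z^\natural$ is defined by inequalities between functions, so it is not affected by completion. Hence the two towers give the same space $T$.

One point in the statement needs care. Theorem 13.1 of [F1] speaks of sheaves over $F$. The Rapoport–Zink descent datum is not effective, and this has to mean sheaves with a descent datum to $F$, as in [F1, §11.6]. If effectivity is demanded on both sides, Theorems 13.1 and 13.2 of [F1] cannot both hold (Example 5.5). We treat arbitrary descent data, and we determine exactly when effectivity is preserved (Proposition 5.4).

### Compactly supported cohomology of the two towers

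On either tower, the compactly supported sections are the smooth vectors among the sections over $T$ with bounded support. So the two functors agree, and so do their derived functors. An acyclicity statement at finite level shows that these compute the usual cohomology groups.

### Earlier proofs and plan of the article

The known proofs first construct an étale site at infinite level, and then show that its objects come from finite level.

- Fargues constructs the site from formal models that are not of finite type. He uses Raynaud–Gruson flattening and Elkik's approximation theorem, and then glues along a building.
- The shorter modern proof uses perfectoid spaces ([S1, Theorem 7.17], [SW], [S2, Proposition 2.12]) or diamonds [S3]. There the site rests on the almost purity theorem, and the passage to finite level on the approximation theorem of Elkik and Gabber–Ramero.

We need neither step. They are replaced by Lemmas 1.2 and 2.2, both elementary. Section 1 constructs $Z^\natural$ and Section 2 describes étale sheaves. Section 3 treats group actions and Section 4 acyclicity. The towers appear in Section 5.

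*Sources.* The idea of representing a topos by a space of enumerated points is due to Butz and Moerdijk [BM1, BM2], and theirs is the construction closest to ours. Dense enumerations are a familiar device in continuous logic [BY, Ch]. Here the field is labelled rather than the stalks, so that the space is defined without reference to étale maps. Continuous actions on étale spaces are used in [S2, §2]. Smooth equivariant sheaves and their acyclicity go back to Berkovich; see [D, Appendix B] and [F1, §§8–9]. Section 4 is a direct variant of those arguments.

## 1. The space of labelled points

### 1.1. Hypotheses and notation

Fix a complete nonarchimedean field $k$ and an element $\varpi\in k$ with $0<|\varpi|<1$. A *space* is an adic space over $k$. As in [SW, §2.1], its structure presheaf need not be a sheaf. A *rigid space* is a quasi-separated space, locally of finite type over a complete extension of $k$. Morphisms need only be $k$-linear.

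The letter $C$ denotes a complete algebraically closed extension of $k$, together with an open bounded valuation ring $C^+\supset k^\circ$. An *extension* $C\to C'$ is a continuous $k$-embedding with $C^+=C\cap C'^+$. Put $Z(C)=\mathrm{Hom}(\mathrm{Spa}(C,C^+),Z)$. The *centre* of such a geometric point is the image of the closed point.

We use the following basic facts about a rigid space $X$ [H, §§1.6, 1.7, 2.5].

- **(E1)** Étale maps and the projections $X\times\mathbb A^m\to X$ are open. The diagonal of an étale map is an open immersion.
- **(E2)** If $U\to X$ is étale, a point of $X(C)$ whose centre is in the image of $U$ lifts to $U(C)$.
- **(E3)** Each $x\in X(C)$ defines a point of the étale topos. Its stalk functor is $\mathcal F_x=\varinjlim\mathcal F(U)$, taken over the étale neighbourhoods $(U,u)$, where $u\in U(C)$ lifts $x$. Stalks are unchanged by extension of $C$. A family of geometric points whose centres exhaust $|X|$ is conservative.

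Fix an infinite cardinal $\kappa$ such that all affinoid rings considered have a dense subset of cardinality at most $\kappa$, and all projective systems have at most $\kappa$ terms. For the towers, $\kappa=\aleph_0$ will do. Fix a set $I$ of cardinality greater than $\kappa$.

### 1.2. Definition and first properties

**Definition 1.1.** A *labelling* of $C$ is a map $a\colon\mathrm{dom}(a)\to C$ with dense image, where $\mathrm{dom}(a)\subset I$ has cardinality at most $\kappa$. For a space $Z$, let $Z^\natural$ be the set of isomorphism classes of triples $(C,a,z)$, with $a$ a labelling of $C$ and $z\in Z(C)$. Its topology has as a basis the sets
$$[W]=\{(C,a,z): J\subset\mathrm{dom}(a),\ (z,a|_J)\in W(C)\},$$
where $J\subset I$ is finite and $W\subset Z\times\mathbb A^J$ is open.

This is functorial in $Z$. A labelled field has no non-trivial automorphism, so the points with given $(C,a)$ form exactly the set $Z(C)$. In particular $\natural$ commutes with fibre products at the level of sets.

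Finitely many labels can be erased, changed or added at will, because $C$ has no isolated point. Hence $[W]$ maps onto $|W|$. By (E1), *the centre map $X^\natural\to|X|$ is an open surjection when $X$ is rigid.*

**Lemma 1.2.** *Let $V=\mathrm{Spa}(A,A^+)$. For a finite set $J\subset I$, an integer $r\ge0$ and $f,g\in A[T_j:j\in J]$, consider the set of points of $V^\natural$ at which $J\subset\mathrm{dom}(a)$ and*
$$|\varpi^ra_j|\le1\ \ (j\in J),\qquad|\varpi^r|\le|g(z,a)|,\qquad|f(z,a)|\le|g(z,a)|.$$
*These sets generate the topology of $V^\natural$. Each is unchanged by a small enough change in the coefficients of $f$ and $g$.*

*Proof.* The space $V\times\mathbb A^J$ is a union of relative polydiscs. Completing a ring does not change its adic spectrum, so their topology is generated by the conditions $|f|\le|g|\ne0$ with $f,g$ polynomials. A non-zero value is at least $|\varpi^r|$ for large $r$. This gives the first assertion.

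Suppose that $f$ and $g$ have degree at most $d$, and change their coefficients by elements of $\varpi^{rd+r+1}A^+$. Where the first inequalities hold, the values of $f$ and $g$ change by at most $|\varpi^{r+1}|$. This does not affect the conjunction of the other two. ∎

### 1.3. Étale morphisms

**Proposition 1.3.** *If $h\colon U\to X$ is an étale map of rigid spaces, then $h^\natural$ is a local homeomorphism. It is surjective if $h$ is.*

*Proof.* By (E1) and (E2) we have $h^\natural([W])=[(h\times1)(W)]$. So $h^\natural$ is open, and it is surjective if $h$ is.

To prove local injectivity, assume $U$ and $X$ affinoid. Let $t_1,\dots,t_m$ generate a dense $\mathcal O(X)$-subalgebra of $\mathcal O(U)$. The complement of the diagonal in $U\times_XU$ is closed, hence quasi-compact, and the functions $t_i\otimes1-1\otimes t_i$ have no common zero on it. So there is an $r$ with the following property: for every $C$, distinct points $u,u'\in U(C)$ with the same image satisfy $|t_i(u)-t_i(u')|\ge|\varpi^r|$ for some $i$.

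Given $(C,a,u)\in U^\natural$, density provides indices $j_1,\dots,j_m$ with
$$|t_i(u)-a_{j_i}|\le|\varpi^{r+1}|\qquad(1\le i\le m).$$
These inequalities define a neighbourhood of $(C,a,u)$. By the ultrametric inequality, $h^\natural$ is injective on it. ∎

We identify sheaves on a topological space with their étalé spaces. A bijective map of sheaves is an isomorphism. So for any morphism of rigid spaces $X'\to X$ we get a homeomorphism
$$(U\times_XX')^\natural=U^\natural\times_{X^\natural}X'^\natural.\tag{1}$$

### 1.4. Passage to the projective limit

Let $(Z_i)$ be a cofiltered system of rigid spaces with quasi-compact transition maps, and let $Z$ be a space mapping to it. The notation $Z\sim\varprojlim Z_i$ of [SW, §2.4] expresses two conditions:

- $|Z|\to\varprojlim|Z_i|$ is a homeomorphism;
- $Z$ is covered by affinoids $V=\mathrm{Spa}(A,A^+)$ such that the functions coming from open subspaces of the $Z_i$ containing the image of $V$ are dense in $A$.

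**Proposition 1.4.** *If $Z\sim\varprojlim Z_i$, then $Z^\natural\to\varprojlim Z_i^\natural$ is a homeomorphism.*

*Proof.* An element of $\varprojlim Z_i(C)$ is a point $z=(z_i)$ of $|Z|$ with an embedding of valued fields $\bigcup k(z_i)\to C$. This union is dense in $k(z)$ and $C$ is complete, so the embedding extends uniquely to $k(z)$. Hence the map is bijective.

For $V$ as above, $V^\natural$ is open in the limit topology, because $|V|$ is. By Lemma 1.2, the topology of $V^\natural$ is generated by inequalities whose coefficients come from an open subspace of some $Z_i$. These also define open sets of the limit topology. ∎

## 2. Étale sheaves as ordinary sheaves

### 2.1. Neutral sheaves

A point $p'$ of a topological space *generises* $p$ if it lies in every neighbourhood of $p$. Every sheaf $E$ then has a natural map $E_p\to E_{p'}$.

Suppose that $\alpha,\beta$ are continuous maps and that $\alpha(q)$ generises $\beta(q)$ for all $q$. Then these maps on stalks form a morphism of sheaves $\beta^*E\to\alpha^*E$. Indeed, for a local section $\sigma$ of $E$, they send $\beta^*\sigma$ to the restriction of $\alpha^*\sigma$.

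**Definition 2.1.** Write $(C,a,z)\preceq(C',a',z')$ if there is an extension $C\to C'$ under which $z$ becomes $z'$ and $a$ becomes a restriction of $a'$. The second point then generises the first. A sheaf $E$ on $Z^\natural$ is *neutral* if $E_p\to E_{p'}$ is bijective whenever $p\preceq p'$.

Replacing $C^+$ by the valuation ring of rank one gives another generisation $p^\circ$ of $p$. We call $E$ *overconvergent* if all the maps $E_p\to E_{p^\circ}$ are bijective.

Let $X$ be rigid. By Proposition 1.3 and (1), the functor $U\mapsto U^\natural$ from $X_{\text{ét}}$ to sheaves on $X^\natural$ preserves finite limits and coverings. It therefore extends to the inverse image functor $\mathcal F\mapsto\mathcal F^\natural$ of a morphism of topoi $\rho$, and
$$(\mathcal F^\natural)_{(C,a,x)}=\mathcal F_x,\qquad(\rho_*E)(U)=\mathrm{Hom}_{X^\natural}(U^\natural,E).$$
By (1), this functor commutes with pullback. By (E3), it is conservative and its values are neutral. The sheaf $\mathcal F^\natural$ is overconvergent exactly when $\mathcal F$ is overconvergent in the sense of [H, §8.2].

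### 2.2. The comparison theorem

**Lemma 2.2.** *Let $E$ be a neutral sheaf on $X^\natural$, and let $e$ be an element of its stalk at $(C,a,x)$. There are an étale neighbourhood $(U,u)$ of $x$ and a map of sheaves $s\colon U^\natural\to E$ with $s(C,a,u)=e$.*

*Proof.* We first pass to labels that are values of functions. Let $k_x\subset C$ be the set of values $f(u)$, where $(U,u)$ is an étale neighbourhood of $x$ and $f\in\mathcal O(U)$. It is a field. It is separably closed, because for a polynomial $P$ over $\mathcal O(U)$ the locus $\{P=0,\ P'\ne0\}\subset U\times\mathbb A^1$ is étale over $U$. Its closure $C_0\subset C$ is therefore algebraically closed. The point $x$ comes from a point $x_0\in X(C_0)$, and likewise each $u$ comes from a point $u_0\in U(C_0)$.

Since $I$ has cardinality greater than $\kappa$, there is a labelling $b$ of $C_0$ with values in $k_x$ and with domain disjoint from that of $a$. Then
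$$p_0=(C_0,b,x_0)\ \preceq\ (C,a\cup b,x)\ \succeq\ (C,a,x).\tag{2}$$
By neutrality, $e$ corresponds along (2) to an element $e_0\in E_{p_0}$. Extend $e_0$ to a section $\sigma$ over a neighbourhood $[W]$ of $p_0$, with $W\subset X\times\mathbb A^J$.

Choose an étale neighbourhood $h\colon(U,u)\to(X,x)$ and functions $f=(f_j)_{j\in J}$ on $U$ with $f_j(u)=b_j$. Shrink $U$ so that $(h,f)$ maps it into $W$.

We now replace the labels indexed by $J$ by the values of $f$. For $q=(C',c,v)\in U^\natural$, put
$$\alpha(q)=(C',c,h(v)),\qquad\beta(q)=(C',c|_{I\setminus J},h(v)),\qquad\gamma(q)=(C',c|_{I\setminus J}\cup f(v),h(v)).$$
The three maps $\alpha,\beta,\gamma\colon U^\natural\to X^\natural$ are continuous, because the preimage of a basic open set is a basic open set, possibly empty. We have $\beta(q)\preceq\alpha(q)$ and $\beta(q)\preceq\gamma(q)$. Neutrality thus gives isomorphisms
$$\alpha^*E\xleftarrow{\ \sim\ }\beta^*E\xrightarrow{\ \sim\ }\gamma^*E.$$
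The map $\gamma$ takes values in $[W]$. So $\gamma^*\sigma$ yields a global section of $\alpha^*E$, that is, a map of sheaves $s\colon U^\natural\to E$.

At $q_0=(C_0,b,u_0)$ we have $\alpha(q_0)=\gamma(q_0)=p_0$, and the two isomorphisms agree on the stalk. Hence $s(q_0)=e_0$. Finally, (2) lifts to a chain from $q_0$ to $(C,a,u)$ in $U^\natural$, and $s$ commutes with generisation. Hence $s(C,a,u)=e$. ∎

**Theorem 2.3.** *For a rigid space $X$, the functor $\mathcal F\mapsto\mathcal F^\natural$ is an equivalence from étale sheaves on $X$ to neutral sheaves on $X^\natural$.*

*Proof.* Let $E$ be neutral. On the stalk at $(C,a,x)$, the counit $(\rho_*E)^\natural\to E$ sends the germ of $(U,u,s)$ to $s(C,a,u)$. It is surjective by Lemma 2.2.

Suppose that $s,s'\colon U^\natural\to E$ agree at $(C,a,u)$. Their equaliser is a neutral sheaf on $U^\natural$. Applying Lemma 2.2 to it shows that $s$ and $s'$ agree on an étale neighbourhood of $u$. So the counit is an isomorphism.

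Now take $E=\mathcal F^\natural$. By the triangle identity, the unit $\mathcal F\to\rho_*(\mathcal F^\natural)$ becomes an isomorphism after applying $\natural$. It is an isomorphism because $\natural$ is conservative. ∎

### 2.3. Application to limits of formal schemes

This subsection is not needed for the towers.

**Theorem 2.4.** *Let $(\mathfrak X_i)$ be a cofiltered system of quasi-compact admissible formal $k^\circ$-schemes with affine transition maps, and let $\mathfrak X_\infty$ be its limit among $\varpi$-adic formal schemes. Let $X_i$ and $X_\infty$ be the generic fibres. The limit of the étale topoi of the $X_i$ is the category of neutral sheaves on $X_\infty^\natural$. In particular this topos and the groups $\varinjlim H^m(X_i,\Lambda)$, for any ring $\Lambda$, depend only on $\mathfrak X_\infty$.*

*Proof.* Locally, the ring of $\mathfrak X_\infty$ is the completed inductive limit of the rings of the $\mathfrak X_i$. So $X_\infty\sim\varprojlim X_i$ [SW, §2.4], and $X_\infty^\natural=\varprojlim X_i^\natural$ by Proposition 1.4.

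By [SGA4, VI, §§8.2–8.3], the limit topos is defined by the following site. Its objects $U$ are the quasi-compact étale spaces $U_i\to X_i$, for varying $i$. Its morphisms and finite coverings are those which exist after base change to some $X_j$. Put $U_j=U_i\times_{X_i}X_j$ and $U^\natural=\varprojlim U_j^\natural$. By (1), this is a sheaf on $X_\infty^\natural$, and we obtain $\mathcal F\mapsto\mathcal F^\natural$ as before.

The proofs of Lemma 2.2 and Theorem 2.3 apply unchanged to any such system of quasi-compact rigid spaces, with $W$ open in some $X_i\times\mathbb A^J$, once we know that $\natural$ is conservative. By [SGA4, IV, 6.5], it suffices to show that a family $(U^\lambda\to U)$ which is surjective after applying $\natural$ is a covering.

Every point of $\varprojlim|U_j|$ is the centre of a point of $U^\natural$. So the images of the $U^\lambda$ cover this limit of spectral spaces. Each image is the preimage of a quasi-compact open set at finite level. By compactness of the constructible topologies, finitely many of them already cover some $|U_j|$.

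The assertion on cohomology follows from [SGA4, VI, §8.7]. ∎

## 3. Smooth equivariant sheaves

### 3.1. Smoothness and continuity

Let $\Gamma$ be a locally profinite group acting *continuously* on a rigid space $X$. This means that $X$ is covered by affinoids, each stable under an open subgroup which acts continuously on its ring. By Lemma 1.2, $X^\natural$ then has a basis of open sets with open stabilisers. So the action map $\Gamma\times X^\natural\to X^\natural$ is continuous.

The definition of smoothness, here as in [F1], rests on the following fact of Berkovich ([B2, Theorem 7.1]; see [S2, Corollary 2.5] for adic spaces).

- **(L)** Let $U\to X$ be étale, with $U$ a quasi-compact rigid space. The action of some open subgroup lifts to a continuous action on $U$. Two lifts agree on an open subgroup, and each $X$-morphism between such spaces is equivariant for an open subgroup.

In particular, quasi-compact open subsets of $X$ have open stabilisers. An equivariant étale sheaf $\mathcal F$ is *smooth* if, for every such $U$, each element of $\mathcal F(U)$ is fixed by an open subgroup.

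Let $\mathrm{Sh}(X,\Gamma)$ be the category of smooth sheaves. Inside the topos of all equivariant sheaves, it is closed under finite products, subobjects, quotients and sums. So it is a topos, by Giraud's criterion.

**Proposition 3.1.** *An equivariant sheaf $\mathcal F$ is smooth if and only if $\Gamma\times\mathcal F^\natural\to\mathcal F^\natural$ is continuous. The same holds with $\Gamma$ replaced by any subgroup, with the induced topology.*

*Proof.* Let $U$ be as in (L), let $L$ be an open subgroup acting on it, and let $s\in\mathcal F(U)$. View $s$ as a local homeomorphism $U^\natural\to\mathcal F^\natural$. An element $l\in L$ fixes $s$ exactly when
$$l\,s(q)=s(lq)\tag{3}$$
for all $q\in U^\natural$.

If $\mathcal F$ is smooth, shrink $L$ so that (3) always holds. The action is then continuous on $L\times s(U^\natural)$. These open sets cover $\{1\}\times\mathcal F^\natural$, and $\Gamma$ acts by homeomorphisms. So the action is continuous.

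Conversely, suppose that the action is continuous. The two sides of (3) are continuous in $(l,q)$ and have the same image in $X^\natural$. So they agree on an open set, which contains $\{1\}\times U^\natural$. Cover $U^\natural$ by open sets $O_\lambda$ such that (3) holds on $L_\lambda\times O_\lambda$ for an open subgroup $L_\lambda$.

The images of the $O_\lambda$ in $|U|$ are open, so finitely many of them cover $|U|$. By (E3), the intersection of the corresponding $L_\lambda$ fixes $s$. ∎

### 3.2. Descent along a tower

Let $\Delta$ be a locally profinite group. A *$\Delta$-tower* over $X$ is a projective system $(Z_K)$ of rigid spaces étale over $X$, indexed by the small compact open subgroups of $\Delta$. It carries an action of $\Delta$ by $X$-maps $\delta\colon Z_K\to Z_{\delta K\delta^{-1}}$. We require, for every $C$, that:

- $\varprojlim Z_K(C)\to X(C)$ is surjective, and $\Delta$ acts simply transitively on its fibres;
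- $Z_K(C)$ is the quotient of this limit by $K$.

Put $T=\varprojlim Z_K^\natural$, with projection $\theta\colon T\to X^\natural$. The group $\Delta$ acts continuously on $T$, since $K$ acts trivially on $Z_K^\natural$. The points of $T$ are triples $(C,a,z)$, so neutral and overconvergent sheaves on $T$ make sense.

**Proposition 3.2.** *Let $\Delta$ be a closed normal subgroup of a locally profinite group $\Gamma$. Suppose that $\Gamma/\Delta$ acts continuously on $X$, and that the action of $\Delta$ on $T$ extends to a continuous action of $\Gamma$ for which $\theta$ is equivariant. Then $\mathcal F\mapsto\theta^*\mathcal F^\natural$ is an equivalence from $\mathrm{Sh}(X,\Gamma/\Delta)$ to the category of neutral sheaves on $T$ with a compatible continuous $\Gamma$-action. It preserves and reflects overconvergence.*

*Proof.* The maps $T\to Z_K^\natural$ are surjective and the maps $Z_K^\natural\to X^\natural$ are local homeomorphisms. So $\theta$ is an open surjection.

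Let $E$ be any sheaf on $T$ with a continuous $\Gamma$-action. The map $E/\Delta\to X^\natural$ is continuous and open. We claim that it is locally injective.

Let $e\in E$, and let $O$ be a neighbourhood of $e$ which injects into $T$. By continuity there are a subgroup $K$ and an open neighbourhood $O'$ of $e$ with $KO'\subset O$. Shrink $O'$ so that its image in $Z_K^\natural$ injects into $X^\natural$. If $e_1,e_2\in O'$ have the same image in $X^\natural$, they have the same image in $Z_K^\natural$. So for some $\delta\in K$, the points $\delta e_1$ and $e_2$ of $O$ have the same image in $T$. Hence $\delta e_1=e_2$, which proves the claim.

Thus $E/\Delta$ is a sheaf on $X^\natural$. The action of $\Gamma/\Delta$ on it is continuous, because $\Gamma\times E\to\Gamma/\Delta\times E/\Delta$ is an open surjection. For a sheaf $E'$ on $X^\natural$, the natural maps
$$E\to\theta^*(E/\Delta),\qquad(\theta^*E')/\Delta\to E'$$
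are bijective by simple transitivity. So $\theta^*$ is an equivalence between the categories of sheaves with continuous action.

Each pair $p\preceq p'$ and each pair $(p,p^\circ)$ in $X^\natural$ lifts to such a pair in $T$: lift $p$, then make the same change of field and labels. So $\theta^*$ preserves and reflects both neutrality and overconvergence. Theorem 2.3 and Proposition 3.1 finish the proof. ∎

**Example 3.3.** Let $X$ be locally of finite type over $k'$. Let $k''$ be the completion of a Galois extension of $k'$ with group $\Delta$. The base changes of $X$ to the finite subextensions form a $\Delta$-tower. Proposition 1.4 and (1) give
$$T=(X_{k''})^\natural=X^\natural\times_{(\mathrm{Spa}\,k')^\natural}(\mathrm{Spa}\,k'')^\natural.$$
Suppose that $\Gamma$, as above, acts continuously on $X_{k''}$. Then Proposition 3.2 says that pullback is an equivalence $\mathrm{Sh}(X,\Gamma/\Delta)\simeq\mathrm{Sh}(X_{k''},\Gamma)$.

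## 4. Compactly supported cohomology of smooth sheaves

Suppose that $X$ is partially proper over its base field. Its overconvergent sheaves are the étale sheaves on the associated Berkovich space [H, §§8.2–8.3]. As in §3.1, the smooth ones form a topos $\mathrm{Sh}^{\mathrm{oc}}(X,\Gamma)$. For any ring $\Lambda$, the $\Lambda$-modules in this topos therefore have enough injectives.

In this section, spaces, open sets and étale maps are taken in Berkovich's sense, and analytic domains are strict. The interior of a compact analytic domain is stable under an open subgroup, because the domain is.

**Theorem 4.1.** *Let $\mathcal J$ be an injective $\Lambda$-module in $\mathrm{Sh}^{\mathrm{oc}}(X,\Gamma)$. Let $Z\to X$ be étale, with $Z$ Hausdorff, and suppose that the action of an open subgroup of $\Gamma$ lifts to a continuous action on $Z$. Then $H^m_c(Z,\mathcal J)=0$ for $m>0$.*

*Proof.* Let $V\to X$ be étale, with a compatible continuous action of an open subgroup $L$. The free $\Lambda$-module on the induced étale space $\Gamma\times^LV\to X$ is smooth by (L), and
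$$\mathrm{Hom}(\Lambda[\Gamma\times^LV],\mathcal J)=\mathcal J(V)^L.$$
Injectivity of $\mathcal J$ then has two consequences.

- **(a)** If $V'\subset V$ is open and $L$-stable, then $\mathcal J(V)^L\to\mathcal J(V')^L$ is surjective.
- **(b)** If $V'\to V$ is an $L$-equivariant finite Galois covering whose group $Q$ commutes with $L$, then $H^m(Q,\mathcal J(V')^L)=0$ for $m>0$.

For (b), apply $\mathrm{Hom}(-,\mathcal J)$ to the Čech resolution of $\Lambda[\Gamma\times^LV]$ defined by $V'$. The result is the cochain complex of $Q$ with values in $\mathcal J(V')^L$.

Let $\nu$ be the projection from the étale topos of $Z$ to its topological space $|Z|$. The stalk of $R^m\nu_*\mathcal J$ at $z$ is the Galois cohomology of the completed residue field $\mathcal H(z)$ with values in the stalk of $\mathcal J$ [B1, §4.2].

A finite Galois extension of $\mathcal H(z)$, with group $Q$, is the fibre of a Galois covering $W'\to W$ of an affinoid neighbourhood of $z$ [B1, Theorem 3.4.1]. By (L), an open subgroup acts on $W'$ and commutes with $Q$. The elements of the stalk defined over this extension form the module $\varinjlim_V\mathcal J(V')$. Here $V\subset W$ runs over the open neighbourhoods of $z$ in $Z$, and $V'$ is the preimage of $V$ in $W'$.

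A section over $V'$ is fixed by an open subgroup once it is restricted over a smaller affinoid neighbourhood. So this module is also $\varinjlim_{V,L}\mathcal J(V')^L$, with $V$ stable under $L$. By (b), it has no higher $Q$-cohomology. Passing to the limit over the extensions gives $R^m\nu_*\mathcal J=0$ for $m>0$. Hence
$$H^m_c(Z,\mathcal J)=H^m_c(|Z|,\nu_*\mathcal J).$$

A section of $\nu_*\mathcal J$ over a compact set extends to a compact analytic domain $W$ containing that set in its interior. There it is fixed by an open subgroup. By (a), its restriction to the interior of $W$ extends to $Z$. So $\nu_*\mathcal J$ is c-soft on the locally compact space $|Z|$, and its higher compactly supported cohomology vanishes. ∎

## 5. Application to the Lubin–Tate and Drinfeld towers

### 5.1. Hypotheses and notation

Take $k=F$. Let $\breve F$ be the completed maximal unramified extension of $F$, and $\mathbf C$ a completed algebraic closure. Let $\Phi=\varphi^{\mathbb Z}$ be the quotient of the Weil group $W_F$ by inertia, with the discrete topology.

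Let $X_0$ be the Severi–Brauer variety of $D$ and $Y_0=\Omega$ Drinfeld's space, both over $F$. Let $X$ and $Y$ be their base changes to $\breve F$. A bar denotes base change from $\breve F$ to $\mathbf C$. A *descent datum to $F$* on a sheaf is a $\Phi$-equivariant structure.

We use the standard properties of the towers [HG], [RZ, Chapters 3 and 5].

- The period maps make the Lubin–Tate spaces $(\mathcal M_K)_{K\subset G}$ a $G$-tower over $X$, and the Drinfeld spaces $(\mathcal N_L)_{L\subset H}$ an $H$-tower over $Y$.
- All these spaces are partially proper over $\breve F$, and the transition maps are finite étale.
- The group $H\times\Phi$ acts continuously on each $\mathcal M_K$, and $G\times\Phi$ on each $\mathcal N_L$. Here $\Phi$ acts by the Rapoport–Zink descent datum. These actions commute with the Hecke actions and are compatible with the period maps.

**Theorem 5.1** (Faltings [Fal], Fargues [F2]; in this form, Scholze–Weinstein [SW, Theorems 6.5.4 and 7.2.3]). *With the actions suitably normalised, there is a space $\mathcal M_\infty$ over $\breve F$, with an action of $G\times H\times\Phi$ and equivariant maps to both towers, such that*
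$$\mathcal M_\infty\sim\varprojlim\mathcal M_K\qquad\text{and}\qquad\mathcal M_\infty\sim\varprojlim\mathcal N_L.$$

This is the generic fibre of the isomorphism on which [F1, §13] relies, compatibility with $\Phi$ included. In [SW], both towers are identified with one subspace of the $n$-th power of the universal cover of the formal module, and both descent data are induced by its Frobenius. We make no use of the perfectoid nature of $\mathcal M_\infty$.

### 5.2. The geometric Jacquet–Langlands correspondence

**Theorem 5.2.** *There is an equivalence of topoi*
$$\mathrm{JL}\colon\mathrm{Sh}(X,H\times\Phi)\xrightarrow{\ \sim\ }\mathrm{Sh}(Y,G\times\Phi).$$
*It preserves constant sheaves, and it restricts to an equivalence of the Berkovich topoi*
$$\mathrm{Sh}^{\mathrm{oc}}(X,H\times\Phi)\simeq\mathrm{Sh}^{\mathrm{oc}}(Y,G\times\Phi).$$
*The same statements hold without $\Phi$.*

*Proof.* By Proposition 1.4,
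$$T:=\mathcal M_\infty^\natural=\varprojlim\mathcal M_K^\natural=\varprojlim\mathcal N_L^\natural.$$
The first limit shows that $G$ acts continuously on $T$, and the second that $H$ does. So $\Gamma=G\times H\times\Phi$ acts continuously.

Apply Proposition 3.2 with $\Delta=G$, and then with $\Delta=H$. It identifies both topoi with the category of neutral sheaves on $T$ with continuous $\Gamma$-action. Both identifications respect constant sheaves and overconvergence. For the last assertion take $\Gamma=G\times H$. ∎

Explicitly, $\mathrm{JL}(\mathcal F)^\natural=(T\times_{X^\natural}\mathcal F^\natural)/H$.

### 5.3. Comparison of the cohomology complexes

Let $\Lambda$ be any ring. For $\Lambda$-modules $\mathcal F$ in $\mathrm{Sh}^{\mathrm{oc}}(X,H\times\Phi)$ and $\mathcal G$ in $\mathrm{Sh}^{\mathrm{oc}}(Y,G\times\Phi)$, put
$$\Gamma_c(\mathrm{LT},\mathcal F)=\varinjlim_K\Gamma_c(\overline{\mathcal M}_K,\mathcal F),\qquad\Gamma_c(\mathrm{Dr},\mathcal G)=\varinjlim_L\Gamma_c(\overline{\mathcal N}_L,\mathcal G),$$
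where the sheaves are pulled back by the period maps.

**Theorem 5.3.** *These functors take values in smooth $\Lambda[G\times H\times W_F]$-modules. In the derived category $D^+$ of such modules there is a natural isomorphism*
$$R\Gamma_c(\mathrm{Dr},\mathrm{JL}(\mathcal F))\simeq R\Gamma_c(\mathrm{LT},\mathcal F).$$
*Its effect on cohomology is an equivariant isomorphism*
$$\varinjlim_LH^m_c(\overline{\mathcal N}_L,\mathrm{JL}(\mathcal F))\simeq\varinjlim_KH^m_c(\overline{\mathcal M}_K,\mathcal F).$$
*In particular, the two towers have the same compactly supported cohomology with coefficients in $\Lambda$.*

*Proof.* By Example 3.3,
$$\overline T:=T\times_{(\mathrm{Spa}\,\breve F)^\natural}(\mathrm{Spa}\,\mathbf C)^\natural=\varprojlim\overline{\mathcal M}_K^{\,\natural}=\varprojlim\overline{\mathcal N}_L^{\,\natural}.$$
By construction, $\mathcal F$ and $\mathrm{JL}(\mathcal F)$ pull back to the same $G\times H\times W_F$-equivariant sheaf $E$ on $\overline T$.

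Call a subset of $\overline T$ *bounded* if its image in $|\mathcal M_\infty|$ lies in a quasi-compact open set. The maps from $|\mathcal M_\infty|$ and from $|\overline{\mathcal M}_K|$ to $|\mathcal M_K|$ are quasi-compact. So boundedness can equally be tested in any $|\overline{\mathcal M}_K|$, and likewise in any $|\overline{\mathcal N}_L|$. Let $B$ be the module of sections of $E$ with bounded support.

Proposition 3.2, applied to the $K$-tower over $\overline{\mathcal M}_K$, identifies the sections of $\mathcal F$ over $\overline{\mathcal M}_K$ with $E(\overline T)^K$. Such a section has compact support in Berkovich's sense exactly when it vanishes outside a quasi-compact open subset of the adic space. Hence
$$\Gamma_c(\mathrm{LT},\mathcal F)=\bigcup_KB^K.$$

The pullback of $\mathcal F$ to $\overline{\mathcal M}_K$ is smooth for $H\times W_F$, by Proposition 3.1. Let $s$ be a section vanishing outside a quasi-compact open set $U$. An open subgroup of $H\times W_F$ stabilises $U$ and fixes $s|_U$, so it fixes $s$. Therefore $\Gamma_c(\mathrm{LT},\mathcal F)$ is the module of smooth vectors of $B$ for the whole group $G\times H\times W_F$.

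By symmetry, so is $\Gamma_c(\mathrm{Dr},\mathrm{JL}(\mathcal F))$. Since $\mathrm{JL}$ is an equivalence, the derived functors are isomorphic.

It remains to identify their cohomology. Let $\mathcal F\to\mathcal J^\bullet$ be an injective resolution. By Example 3.3, it is still an injective resolution in $\mathrm{Sh}^{\mathrm{oc}}(\overline X,H\times W_F)$. By Theorem 4.1, the complex $\Gamma_c(\overline{\mathcal M}_K,\mathcal J^\bullet)$ computes $H^*_c(\overline{\mathcal M}_K,\mathcal F)$. Now pass to the inductive limit over $K$. The same argument applies to the Drinfeld tower. ∎

### 5.4. Effective descent data

Call an object of $\mathrm{Sh}(X,H\times\Phi)$ *effective* if it comes from $\mathrm{Sh}(X_0,H)$, and similarly for $Y$. Let $\pi$ be a uniformiser of $F$. As a central element of $H$ or $G$, it acts trivially on the period space, and hence acts on the sections of an equivariant sheaf. Call the sheaf *$\pi$-finite* if every section over a quasi-compact étale space has a finite orbit under $\pi$.

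**Proposition 5.4.** *The functor $\mathrm{JL}$ preserves and reflects $\pi$-finiteness. Any two of the following conditions imply the third:*

1. *$\mathcal F$ is effective;*
2. *$\mathrm{JL}(\mathcal F)$ is effective;*
3. *$\mathcal F$ is $\pi$-finite.*

*In particular, $\mathrm{JL}$ induces an equivalence between the $\pi$-finite objects of $\mathrm{Sh}(X_0,H)$ and of $\mathrm{Sh}(Y_0,G)$, and likewise for overconvergent sheaves.*

*Proof.* Call a homeomorphism *profinite* if the action of $\mathbb Z$ that it generates is continuous for the topology induced by $\widehat{\mathbb Z}$. This property passes to fibre products, to open quotients and to products of commuting homeomorphisms. It can be tested on any non-zero power. By Proposition 3.1, $\mathcal F$ is $\pi$-finite exactly when $\pi$ is profinite on $\mathcal F^\natural$.

Next, $\mathcal F$ is effective exactly when $\varphi$ is profinite on $\mathcal F^\natural$. Indeed, by Example 3.3, effectivity means that the action of $\Phi$ extends to a smooth action of $\widehat{\mathbb Z}$. If $\varphi$ is profinite, Proposition 3.1 shows that each $s\in\mathcal F(U)$ is fixed by some $r\mathbb Z$, where $r\widehat{\mathbb Z}$ acts on $U$. The formula
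$$(m+l)\cdot s(q)=\varphi^ms(lq)\qquad(m\in\mathbb Z,\ l\in r\widehat{\mathbb Z},\ q\in U^\natural)$$
then defines the unique smooth extension. It is independent of the choices by (L), and it is functorial in $\mathcal F$. So pullback from $\mathrm{Sh}(X_0,H)$ is also fully faithful. The same applies to $Y$.

The formal module defining the Lubin–Tate tower has a model over the residue field of $F$ whose Frobenius $\Pi\in H$ satisfies $\Pi^n=\pi$. This gives a model of the tower over $F$. By the definition of the descent datum [RZ, 3.48], the Frobenius of this model is $\Pi^\epsilon\varphi$, where the sign $\epsilon$ depends on conventions. Moreover, $\zeta=(\pi,\pi,1)$ acts trivially on the tower. So
$$\tau_Y=(1,\pi^\epsilon,\varphi^n),\qquad\tau_X=(\pi^{-\epsilon},1,\varphi^n)=\zeta^{-\epsilon}\tau_Y$$
and $\zeta$ are all profinite on $T$.

Let $E$ be the common pullback of $\mathcal F^\natural$ and $\mathrm{JL}(\mathcal F)^\natural$ to $T$. Each of these three elements is profinite on $E$ if and only if it is so on $E/G=\mathcal F^\natural$, and if and only if it is so on $E/H=\mathrm{JL}(\mathcal F)^\natural$. For $\zeta$ this gives the first assertion. Conditions 1, 2 and 3 say respectively that $\tau_X$, $\tau_Y$ and $\zeta$ are profinite on $E$. Any two imply the third. ∎

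For an effective sheaf, the complexes of Theorem 5.3 can equally be computed with injectives over $F$. Indeed, both towers, with their period maps and group actions, have models over the unramified extension of degree $n$. So Theorem 4.1 also applies with $\mathrm{Gal}(\overline F/F)$ in place of $W_F$.

**Example 5.5.** No other choice of correspondence can avoid non-effective descent data in Theorem 5.3. Take $n=1$ and $\Lambda\ne0$. The set $P$ of $\mathbf C$-points of $\mathcal M_\infty$ over $\breve F$ is principal homogeneous under $H=F^\times$. Let $w\in W_F$ lift $\varphi$. It commutes with $H$, so some element $\delta=(1,h,w)$ acts trivially on $P$. The descent datum shifts the height of the quasi-isogeny, so $h$ is not a unit.

For any $\mathcal G$ defined over $F$, the module $\Gamma_c(\mathrm{Dr},\mathcal G)$ consists of the locally constant, compactly supported functions from $P$ to a discrete Galois module. The element $\delta$ acts through $w$ on the values, so all its orbits are finite.

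Now take $\mathcal F=\Lambda[F^\times/\mathcal O_F^\times]$, with trivial Galois action. Then $\delta$ acts on $\Gamma_c(\mathrm{LT},\mathcal F)$ by translating the values by $h$, and every non-zero element has an infinite orbit. So $\mathcal F$ is defined over $F$, but no $\mathcal G$ defined over $F$ has the same cohomology.
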